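\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\noindent}
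\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\title{Convex order under independent noise\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs of square integrable laws on $\R^d$ become comparable in the convex order after convolution with a common noise. This extends to every dimension a theorem of Pomatto, Strack \& Tamuz \cite{PST}. The answer is one inequality, near the origin, between the difference of the characteristic functions and the difference of the covariance matrices. It holds when the means agree and the covariances are strictly ordered. It also decides the singular case, where the first two moments do not suffice. We solve the same problem for second order dominance relative to any closed convex cone. For laws with an exponential moment, we solve it for a large class of orders defined by differential inequalities, including the supermodular, subharmonic and rank-one convex orders, and the criterion then involves only polynomials. Examples show that our bounds on the tails of the noise are sharp, and that the result is false in Hilbert space.
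\end{abstract}

\section{Introduction}

The convex order is the standard way of saying that one random variable is more dispersed than another. It underlies the comparison of risks of Rothschild \& Stiglitz \cite{RS}, and by Strassen \cite{Strassen} it is the condition for two laws to be the marginals of a martingale. On the line it is checked by comparing integrated distribution functions. No comparable test is available in $\R^d$. In particular, it is not enough to compare all one-dimensional projections, see Elton \& Hill \cite{EH}, Koshevoy \& Mosler \cite{KM}, and the recent study of Gu\'eant \cite{Gueant}.

If $X$ precedes $Y$ in the convex order and $Z$ is independent of both, then $X+Z$ precedes $Y+Z$. The converse is far from true. Pomatto, Strack \& Tamuz \cite{PST} proved that for real variables with the same mean and ${\rm Var}(X)<{\rm Var}(Y)<\infty$, some independent noise $Z$ always makes $X+Z$ and $Y+Z$ comparable. They proved the analogous statement for first order dominance when the means differ. Their argument applies a theorem of Ruzsa \& Sz\'ekely \cite{RSz} to the difference of the (integrated) distribution functions. Explicit noises for real gambles were then found by Mu, Pomatto, Strack \& Tamuz \cite{MPST}. The related comparison of long sums, for first order dominance, was studied by Aubrun \& Nechita \cite{AN} on the line and by Fritz \cite{Fritz} in ordered groups.

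We consider here the following question: for which random \emph{vectors} $X$ and $Y$ is there an independent $Z$ such that $X+Z$ precedes $Y+Z$ in the convex order? As far as we know, it has not been answered for any $d\ge2$. Two things change with the dimension. There is no distribution function to convolve, and the difference $\Sigma=\Cov(Y)-\Cov(X)$ may be nonnegative, nonzero and singular. We prove that a noise exists if and only if
\[
\big|\E[e^{i\xi\cdot Y}]-\E[e^{i\xi\cdot X}]\big|\le \xi\cdot\Sigma\xi\qquad\mbox{for all $\xi$ close to $0$.}
\]
One consequence is that the projection test, although insufficient for the convex order, is sufficient up to noise.

The proof writes the difference of the two laws as the double divergence of a matrix-valued measure. A noise makes this measure nonnegative as soon as its total mass is interior to the positive cone. This step is a vector-valued form of the theorem of \cite{RSz}, and we use the geometric series of convolutions from \cite{RSz,PST}. Matrix-valued measures of this kind appear in martingale transport in Huesmann \& Trevisan \cite{HT} and in Bo\l botowski \& Bouchitt\'e \cite{BB}. When the total mass lies on the boundary of the cone, the measure has to be chosen in the span of the face containing it. We achieve this with a preliminary noise whose Fourier transform has small support. For general differential orders, the same step becomes a division problem for convergent power series. We do not treat laws with infinite variance.

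Section \ref{sect:problem} introduces the orders and formulates the problem. Section \ref{sect:main} states the criteria, together with estimates on the noise. Section \ref{sect:examples} makes the criteria explicit for several classical orders and gives the counterexamples. The proofs are in Section \ref{sect:proofs}, and Section \ref{sect:assumption} verifies Assumption \ref{ass:growth} for the usual cones.

\medskip
\no{\bf Notation}\quad For $p\ge0$, $\Pc_p$ is the set of probability measures on $\R^d$ with a finite moment of order $p$, so that $\Pc_0$ contains all of them. We set $\Pc_\infty:=\cap_p\Pc_p$, and we write $\alpha\in\Pc_{\exp}$ if $\int e^{c|x|}\alpha(dx)<\infty$ for some $c>0$. For a finite signed or vector-valued measure $\alpha$, we denote by $|\alpha|$ its total variation measure, and we set $\alpha[f]:=\int f\,d\alpha$ and $\widehat\alpha(\xi):=\int e^{i\xi\cdot x}\alpha(dx)$. An absolutely continuous measure is identified with its density.

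For a subspace $W\subset\R^d$, $P_W$ is the orthogonal projection on $W$, $\Sb(W)$ is the space of symmetric matrices with range in $W$, and $\Sb_+(W)$ is the cone of its nonnegative elements. Matrices carry the operator norm, and $A:B:={\rm tr}(AB)$. Finally, $\Tc$ is the space of smooth functions on $\R^d$ which have at most polynomial growth, as do all their derivatives.

\section{The comparison problem}\label{sect:problem}

\subsection{Preliminaries}

We fix $\mu,\nu\in\Pc_2$, and we denote
\[
b:=\int x\,(\nu-\mu)(dx),\qquad \Sigma:=\Cov(\nu)-\Cov(\mu),\qquad h:=\widehat\nu-\widehat\mu .
\]
The function $h$ is $C^2$, with $h(0)=0$ and $\nabla h(0)=ib$. If $b=0$, then $D^2h(0)=-\Sigma$.

\begin{Definition}\label{def:order}
Let $C\subset\R^d$ be a closed convex cone, and $\alpha,\beta\in\Pc_0$. We write $\alpha\preceq_C\beta$ if there are random vectors $U$ and $D$ such that
\[
U\sim\alpha,\qquad U+D\sim\beta,\qquad \E|D|<\infty,\qquad \E[D|U]\in C\ \mbox{ a.s.}
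\]
For $C=\{0\}$ we simply write $\alpha\preceq\beta$.
\end{Definition}

On $\Pc_1$, the relation $\preceq$ is the convex order by \cite{Strassen}, and $\preceq_{\R_+^d}$ is the increasing convex order, see M\"uller \& Stoyan \cite{MS}. Up to a change of sign, the latter is second order stochastic dominance. We use couplings in the definition because the noise cannot always be integrable, see Example \ref{expl:tails}. For martingale couplings of non-integrable laws in general, we refer to C\^ot\'e, Hu \& Wang \cite{CHW}.

\subsection{Faces}

Let $C$ be a closed convex cone in a finite-dimensional space, and $c\in C$. The smallest face of $C$ containing $c$ is the convex cone
\[
C_c:=\{y\in C:\ c-\eps y\in C\mbox{ for some }\eps>0\}.
\]

\begin{Lemma}\label{lem:face}
{\rm (i)} $C_c=C\cap\spn C_c$, and $c$ is interior to $C_c$ in $\spn C_c$.

\no{\rm (ii)} If $y$ is an integrable $C$-valued function on a measure space, with integral $c$, then $y\in C_c$ almost everywhere.
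\end{Lemma}

\begin{proof}
(i) An element of $\spn C_c$ is a difference $y=y_1-y_2$ with $y_1,y_2\in C_c$. For small $\eps>0$, both $c-\eps y=(c-\eps y_1)+\eps y_2$ and $c+\eps y=(c-\eps y_2)+\eps y_1$ belong to $C$. This gives the two claims.

(ii) For every measurable set $S$, the vectors $\int_Sy$ and $c-\int_Sy$ belong to $C$. Hence $\int_Sy\in\spn C_c$. It follows that $y\in\spn C_c$ almost everywhere, and we conclude by (i).
\end{proof}

\subsection{Differential orders}

Fix $m\ge1$. Let $H_m$ be the space of real differential operators with constant coefficients which are homogeneous of order $m$, endowed with any norm. We identify an operator $L=L(\partial)$ with its symbol $L(z)$.

\begin{Definition}
Let $\Lc\subset H_m$ be a closed convex cone, and $\alpha,\beta\in\Pc_\infty$. We write $\alpha\le_\Lc\beta$ if $\alpha[f]\le\beta[f]$ for all $f\in\Tc$ such that $Lf\ge0$ for all $L\in\Lc$.
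\end{Definition}

The following condition says that there are enough test functions.

\begin{Assumption}\label{ass:growth}
For every integer $N\ge0$, there is $q\in\Tc$ such that $Lq(x)\ge|L|(1+|x|^2)^N$ for all $L\in\Lc$ and $x\in\R^d$.
\end{Assumption}

For $\mu,\nu\in\Pc_\infty$, the moments of order $m$ define the operator
\[
L_{\mu,\nu}:=\sum_{|j|=m}\frac{(\nu-\mu)[x^j]}{j!}\,\partial^j\in H_m ,
\]
where $j$ runs over multi-indices. It satisfies $L_{\mu,\nu}\,p=(\nu-\mu)[p]$ for every homogeneous polynomial $p$ of degree $m$.

\subsection{Problem formulation}

We introduce the sets of noises
\begin{align*}
\Nc_C(\mu,\nu)&:=\{\eta\in\Pc_0:\ \mu*\eta\preceq_C\nu*\eta\},\\
\Nc^\Lc(\mu,\nu)&:=\{\eta\in\Pc_\infty:\ \mu*\eta\le_\Lc\nu*\eta\},
\end{align*}
the second one being defined for $\mu,\nu\in\Pc_\infty$. We abbreviate $\Nc_{\{0\}}$ to $\Nc$. The problem is to decide when these sets are nonempty.

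\section{Main results}\label{sect:main}

\subsection{The convex order}

\begin{Theorem}\label{thm:cx}
For $\mu,\nu\in\Pc_2$, the following are equivalent:

\no{\rm (i)} $\Nc(\mu,\nu)\ne\emptyset$;

\no{\rm (ii)} $|h(\xi)|\le\xi\cdot\Sigma\xi$ for all $\xi$ in a neighborhood of $0$;

\no{\rm (iii)} $b=0$, $\Sigma\ge0$, and both $h$ and $\nabla h$ vanish on a neighborhood of $0$ in $\ker\Sigma$.

\no In particular, a noise exists whenever $b=0$ and $\Sigma$ is positive definite.
\end{Theorem}

The proof is given in Subsection \ref{subsect:cx}. For $d=1$, the last sentence is the second order theorem of \cite{PST}.

\begin{Remark}\label{rmk:analytic}
Let $X\sim\mu$, $Y\sim\nu$, and $P:=P_{\ker\Sigma}$. If $\mu,\nu\in\Pc_{\exp}$, then $h$ is real analytic. The last condition in (iii) then means that $PX$ and $PY$ have the same law, and that $\E[X|PX=u]=\E[Y|PY=u]$ for almost every $u$ under this law. The condition on the conditional means has no counterpart on the line, see Example \ref{expl:projections}.
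\end{Remark}

\begin{Corollary}\label{cor:projections}
Let $X\sim\mu$ and $Y\sim\nu$ be square integrable. If $v\cdot X$ precedes $v\cdot Y$ in the convex order for every $v\in\R^d$, then $\Nc(\mu,\nu)\neq\emptyset$.
\end{Corollary}

This corollary is also proved in Subsection \ref{subsect:cx}.

\subsection{Second order dominance relative to a cone}

\begin{Theorem}\label{thm:cone}
Let $C\subset\R^d$ be a closed convex cone, and $\mu,\nu\in\Pc_2$. Then $\Nc_C(\mu,\nu)\neq\emptyset$ if and only if $b\in C$ and, with $V:=\spn C_b$,
\begin{equation}\label{eq:criterion}
|h(\xi)|\le\xi\cdot\Sigma\xi\qquad\mbox{for all $\xi$ in a neighborhood of $0$ in $V^\perp$.}
\end{equation}
\end{Theorem}

Necessity is proved in Subsection \ref{subsect:necessity}, and sufficiency in Subsection \ref{subsect:sufficiency}. For $C=\R_+^d$, the theorem says that $b\ge0$, that the coordinates with $b_i>0$ may be discarded, and that the remaining ones must satisfy Theorem \ref{thm:cx}.

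\subsection{Differential orders}

\begin{Theorem}\label{thm:diff}
Let $\Lc\subset H_m$ be a closed convex cone satisfying Assumption \ref{ass:growth}, and $\mu,\nu\in\Pc_{\exp}$. Then $\Nc^\Lc(\mu,\nu)\ne\emptyset$ if and only if

\no{\rm (i)} $L_{\mu,\nu}\in\Lc$, and

\no{\rm (ii)} $\mu[p]=\nu[p]$ for every polynomial $p$ which is annihilated by all the operators of the smallest face of $\Lc$ containing $L_{\mu,\nu}$.
\end{Theorem}

We prove this theorem in Subsection \ref{subsect:diff}. Assumption \ref{ass:growth} is used only for necessity, and the exponential moment only for sufficiency. The latter cannot be replaced by the existence of all moments, see Example \ref{expl:flat}.

\subsection{Size of the noise and shape of the coupling}

\begin{Proposition}\label{prop:noise}
Assume that the criterion of Theorem \ref{thm:cone} holds. Let $\Sigma_0:=P_{V^\perp}\Sigma P_{V^\perp}$, and let $W$ be the range of $\Sigma_0$.

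\no{\rm (i)} If $\mu,\nu\in\Pc_p$ for some $p\in[2,\infty]$, then $\Nc_C(\mu,\nu)\cap\Pc_{p-2}\ne\emptyset$.

\no{\rm (ii)} For every $\eps>0$, the noise $\eta$ in {\rm (i)} may be chosen so that $\mu*\eta$ and $\nu*\eta$ are the laws at times $0$ and $1$ of an It\^o process whose drift lies in $C_b$ within distance $\eps$ of $b$, and whose diffusion matrix lies in $\Sb_+(W)$ within distance $\eps$ of $\Sigma_0$.

\no{\rm (iii)} If $\mu$ and $\nu$ are supported in $\{|x|\le R\}$, $b=0$, and $\Sigma\ge\lambda I$ with $\lambda>0$, then the probability density $\theta_s$ proportional to $e^{-|x|/s}$ belongs to $\Nc(\mu,\nu)$ for all $s\ge3R^3/\lambda$.
\end{Proposition}

This is obtained in Subsection \ref{subsect:sufficiency}. By (i), for $\mu,\nu\in\Pc_3$ the noise may be taken integrable, and Theorem \ref{thm:cx} is then a statement on the usual convex order. The exponent in (i) and the scale in (iii) are sharp, see Examples \ref{expl:tails} and \ref{expl:scale}.

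\subsection{On Assumption \ref{ass:growth}}

\begin{Proposition}\label{prop:growth}
Assumption \ref{ass:growth} is satisfied in each of the following cases:

\no{\rm (i)} $m=2$, and every $L\in\Lc$ is of the form $B:D^2$ with $B\ge0$;

\no{\rm (ii)} there is $v\in\R^d$ such that $L(v)>0$ for all $L\in\Lc\setminus\{0\}$.
\end{Proposition}

The verification is the object of Section \ref{sect:assumption}. Case (ii) covers all cones of operators with nonnegative coefficients, hence the supermodular and directionally convex orders and their analogues of higher order.

\section{Examples}\label{sect:examples}

\subsection{Three differential orders}

In this subsection $\mu,\nu\in\Pc_{\exp}$, so that these laws and their marginals are determined by their moments.

\begin{Example}[Supermodular order]
Let $\Lc$ be generated by the operators $\partial_i\partial_j$, $i\ne j$. A face of $\Lc$ corresponds to a graph on $\{1,\dots,d\}$. The polynomials that it annihilates are spanned by the monomials whose set of variables contains no edge. By Theorem \ref{thm:diff}, a noise exists if and only if $\Sigma_{ij}\ge0$ for all $i\ne j$, and $\mu$ and $\nu$ have the same marginal on every set of coordinates which contains no pair $i\neq j$ with $\Sigma_{ij}>0$.
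\end{Example}

\begin{Example}[Subharmonic order]
Let $\Lc=\R_+\Delta$ and $\mu\neq\nu$. Then $\Nc^\Lc(\mu,\nu)\neq\emptyset$ if and only if $\mu$ and $\nu$ agree on the harmonic polynomials and $\nu[|x|^2]>\mu[|x|^2]$.
\end{Example}

\begin{Example}[Rank-one convex order]
Let $\R^d$ be a space of matrices, and let $\Lc$ be generated by the operators $(v\cdot\partial)^2$ with $v$ of rank one. The test functions are the rank-one convex ones. Let $\mu=\delta_0$, and let $\nu$ be a compactly supported law such that $\nu[f]\ge f(0)$ for all quasiconvex $f$. \v Sver\'ak \cite{Sverak} showed that $\mu\le_\Lc\nu$ can fail.

We use two classical facts, see Dacorogna \cite[Chapter 5]{Dacorogna}. Rank-one convex quadratic forms are quasiconvex, so that $L_{\mu,\nu}\in\Lc$ by duality. A function which is affine along rank-one lines is an affine function of the minors, so that $\mu$ and $\nu$ agree on it. Therefore $\Nc^\Lc(\mu,\nu)\neq\emptyset$ whenever $L_{\mu,\nu}$ is in the relative interior of $\Lc$. This can always be arranged by mixing $\nu$ with an arbitrarily small amount of finitely many laws $\frac12(\delta_v+\delta_{-v})$, with $v$ of rank one. Such a perturbation preserves the failure of $\mu\le_\Lc\nu$, which is thus removed by noise.
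\end{Example}

\subsection{The singular case}

\begin{Example}\label{expl:projections}
Let $S$ be uniform on $\{-1,0,1\}$, let $\epsilon$ be an independent symmetric sign, and set $X:=(S,S^2-\frac23)$ and $Y:=(S,\epsilon)$. Then $b=0$ and $\Sigma={\rm diag}(0,\frac79)$. For each $v\in\R^2$, either $v\cdot X$ and $v\cdot Y$ have the same law, or $v\cdot\Sigma v>0$. So every projection becomes ordered under some noise. However $\E[X_2|S]\neq\E[Y_2|S]$, and by Remark \ref{rmk:analytic} no noise orders $X$ and $Y$.
\end{Example}

\begin{Example}\label{expl:flat}
Let $d=1$, and let $g\neq0$ be a real Schwartz function such that all derivatives of $\widehat g$ vanish at $0$. Let $\mu$ and $\nu$ be the normalized negative and positive parts of $g$. They belong to $\Pc_\infty$ and have the same moments. By Theorem \ref{thm:cx}, a noise exists if $\widehat g$ vanishes near $0$, and none exists if $\widehat g(\xi)=\exp(-\xi^2-\xi^{-2})$. In the second case, conditions (i) and (ii) of Theorem \ref{thm:diff} nevertheless hold for $\Lc=\R_+\partial^2$, whose order is the convex order on $\Pc_\infty$.
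\end{Example}

\subsection{The tails of the noise}

\begin{Example}\label{expl:tails}
Let $d=1$, $b=0$, and $\nu$ be compactly supported. We claim that if $\eta\in\Nc(\mu,\nu)\cap\Pc_q$, then $\mu\in\Pc_{q+2}$. Indeed, the function $k(t):=\int(x-t)^+(\nu-\mu)(dx)$ satisfies $k*\eta\ge0$, by \eqref{eq:potential} and \eqref{eq:remainder} below. We have $k(t)=-\int(x-t)^+\mu(dx)$ for large $t$, and $k(t)=-\int(t-x)^+\mu(dx)$ for large $-t$. Thus $k^+$ has compact support, and $k^-*\eta\le k^+*\eta$ has a finite moment of order $q$. Then so has $k^-$, which is the claim. In particular, if $\Sigma>0$ and $\mu\notin\Pc_3$, noises exist but none is integrable.
\end{Example}

\begin{Example}\label{expl:scale}
Let $X$ take the values $2$ and $-1$ with probabilities $\frac13$ and $\frac23$, and let $Y:=-(1+\delta)X$ with $\delta>0$ small. We may take $R=3$ and $\lambda=4\delta$. For $t=6\delta$, a Taylor expansion gives
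\[
\E[e^{tY}]-\E[e^{tX}]=-72\,\delta^3+O(\delta^4)<0 .
\]
If $\eta$ is a noise, Jensen's inequality gives $\E[e^{tX}]\,\eta[e^{tx}]\le\E[e^{tY}]\,\eta[e^{tx}]$. Hence $\eta[e^{6\delta x}]=\infty$, and the scale $R^3/\lambda$ in Proposition \ref{prop:noise} (iii) cannot be reduced by more than a constant factor.
\end{Example}

\subsection{Failure in infinite dimension}

\begin{Example}
Let $(e_n)_{n\ge1}$ be the canonical basis of $\ell^2$, and $p_n:=2^{-n}$. Let $X$ equal each of $\pm e_n$ with probability $p_n/2$, and let $Y:=\sum_n\epsilon_n\sqrt{2p_n}\,e_n$, with independent symmetric signs $\epsilon_n$. Both vectors are bounded and centered, $\Cov(X)$ is injective, and $\Cov(Y)=2\Cov(X)$. Suppose that an $\ell^2$-valued noise $Z$ orders them in the sense of Definition \ref{def:order}. Inequality \eqref{eq:fourier} below, applied to the $n$-th coordinates with $\xi=2\pi$, reads
\[
\big|\E[e^{2\pi iZ_n}]\big|\,\big(1-\cos(2\pi\sqrt{2p_n})\big)\le2\pi^2p_n .
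\]
It follows that $\limsup_n|\E[e^{2\pi iZ_n}]|\le\frac12$. This is impossible, since $Z_n\to0$ almost surely.
\end{Example}

\section{Proof of the main results}\label{sect:proofs}

\subsection{Two kinds of noise}

The first lemma replaces a vector-valued measure by its total mass, up to a small relative error. The series used in its proof comes from \cite{RSz,PST}.

\begin{Lemma}\label{lem:flatten}
Let $K$ be a finite Borel measure on $\R^d$ with values in a finite-dimensional normed space, and $\eps>0$. There is a positive continuous probability density $\theta$ such that
\[
\big|K*\theta-K(\R^d)\,\theta\big|\le\eps\,\theta\qquad\mbox{on }\R^d,
\]
and $\theta\in\Pc_q$ for every $q\ge0$ with $\int|y|^q|K|(dy)<\infty$.
\end{Lemma}

\begin{proof}
Let $a:=\eps/3$. Choose $R$ such that $\tau:=\mathbf 1_{\{|y|>R\}}|K|$ has mass at most $a/2$. Then choose $s$ such that $|K|(\R^d)(e^{R/s}-1)\le a$. With $\theta_s$ the probability density proportional to $e^{-|x|/s}$, we define
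\[
\kappa:=\sum_{n\ge0}(\tau/a)^{*n},\qquad \theta:=\frac{\kappa*\theta_s}{\kappa(\R^d)} .
\]
The mass of $\kappa$ is at most $2$. Since $\tau*\kappa=a(\kappa-\delta_0)$, we have $\tau*\theta\le a\theta$. Moreover, $\theta$ inherits from $\theta_s$ the bounds $e^{-|y|/s}\le\theta(x-y)/\theta(x)\le e^{|y|/s}$. Splitting the integral at $|y|=R$, we get
\[
\Big|\int\big(\theta(x-y)-\theta(x)\big)K(dy)\Big|\le a\theta(x)+\tau*\theta(x)+\tau(\R^d)\theta(x)\le\eps\theta(x).
\]
Finally, $|y_1+\dots+y_n|^q\le n^q\sum_i|y_i|^q$. So for $n\ge1$, the moment of order $q$ of $(\tau/a)^{*n}$ is at most $n^{q+1}2^{1-n}a^{-1}\int|y|^q\tau(dy)$, which is summable.
\end{proof}

The second kind of noise erases all frequencies outside a small ball.

\begin{Lemma}\label{lem:band}
For every $r>0$, there is a probability density $\rho$ in the Schwartz class such that $\widehat\rho$ is real, even, and has compact support in $\{|\xi|<r\}$.
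\end{Lemma}

\begin{proof}
Let $\chi\ne0$ be smooth, real and even, with compact support in $\{|\xi|<r/2\}$. Take $\rho$ proportional to $\widehat\chi^{\,2}$. Then $\widehat\rho$ is proportional to $\chi*\chi$.
\end{proof}

\subsection{From a divergence representation to a coupling}

We use the superposition principle of Figalli \cite[Theorem 2.6]{Figalli}, in the following form. Let $\beta_t(x)\in\R^d$ and $a_t(x)\in\Sb_+(\R^d)$ be bounded Borel coefficients. Let $(p_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures such that
\[
\frac{d}{dt}\,p_t[f]=p_t\Big[\beta_t\cdot\nabla f+\frac12a_t:D^2f\Big]\qquad\mbox{for all }f\in C_c^\infty(\R^d).
\]
Then the martingale problem with drift $\beta$ and diffusion matrix $a$ has a solution $(U_t)$ with $U_t\sim p_t$ for all $t$.

\begin{Lemma}\label{lem:coupling}
Let $p_0,p_1$ be positive probability densities, and let $M:\R^d\to C$ and $A:\R^d\to\Sb_+(\R^d)$ be Borel maps. Assume that $(|M|+|A|)/\min(p_0,p_1)$ is bounded, and that
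\[
p_1[f]-p_0[f]=\int\Big(M\cdot\nabla f+\frac12A:D^2f\Big)dx\qquad\mbox{for all }f\in C^\infty_c(\R^d).
\]
Let $p_t:=(1-t)p_0+tp_1$. Then some It\^o process with drift $M/p_t$ and diffusion matrix $A/p_t$ has marginals $(p_t)$, and $p_0\preceq_Cp_1$.
\end{Lemma}

\begin{proof}
The superposition principle applies with $\beta_t:=M/p_t$ and $a_t:=A/p_t$. As these coefficients are bounded, $U_t-U_0-\int_0^t\beta_s(U_s)ds$ is a square integrable martingale. Thus $D:=U_1-U_0$ is integrable, and $\E[D|U_0]=\E\big[\int_0^1\beta_s(U_s)ds\,\big|U_0\big]$ belongs to the closed convex cone $C$.
\end{proof}

\subsection{Necessity in Theorem \ref{thm:cone}}\label{subsect:necessity}

Let $\eta\in\Nc_C(\mu,\nu)$, and let $(U,D)$ be as in Definition \ref{def:order} for $\mu*\eta$ and $\nu*\eta$. We stress that $U$ need not be integrable.

\step{1} We show that $\E[D]=b$. Fix $v\in\R^d$, and set
\[
k(t):=\int(v\cdot x-t)^+(\nu-\mu)(dx),\quad u(t):=\E\big[(v\cdot U+v\cdot D-t)^+-(v\cdot U-t)^+\big].
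\]
The variable under the expectation is dominated by $|v\cdot D|$. Hence $u$ tends to $0$ at $+\infty$ and to $\E[v\cdot D]$ at $-\infty$. The function $k$ is continuous, and tends to $0$ at $+\infty$ and to $v\cdot b$ at $-\infty$. For $s<t$, the function $\psi(y):=(y-s)^+-(y-t)^+$ is bounded, and therefore
\[
u(s)-u(t)=\int\psi(v\cdot x)\,(\nu*\eta-\mu*\eta)(dx)=\int\big(k(s-v\cdot z)-k(t-v\cdot z)\big)\eta(dz).
\]
Letting $t\to+\infty$, we obtain by dominated convergence
\begin{equation}\label{eq:potential}
u(s)=\int k(s-v\cdot z)\,\eta(dz),\qquad s\in\R .
\end{equation}
Letting $s\to-\infty$ gives $\E[v\cdot D]=v\cdot b$. So $b=\E\big[\E[D|U]\big]\in C$. By Lemma \ref{lem:face} (ii), $\E[D|U]\in C_b\subset V$ almost surely.

\step{2} We now show that $\E[(v\cdot D)^2]=v\cdot\Sigma v$ for $v\in V^\perp$. The function
\[
r(y,\delta,t):=(y+\delta-t)^+-(y-t)^+-\delta\,\mathbf 1_{\{y>t\}}
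\]
is nonnegative, and $\int r(y,\delta,t)\,dt=\delta^2/2$. By Step 1, $\E[v\cdot D|U]=0$ and $v\cdot b=0$. Consequently,
\begin{equation}\label{eq:remainder}
u(t)=\E\big[r(v\cdot U,v\cdot D,t)\big],\qquad k(t)=\int r(0,v\cdot x,t)\,(\nu-\mu)(dx).
\end{equation}
So $\int u=\frac12\E[(v\cdot D)^2]$, and $k$ is integrable with $\int k=\frac12v\cdot\Sigma v$. These two integrals are equal by \eqref{eq:potential}.

\step{3} Let $\xi\in V^\perp$. Since $\E[\xi\cdot D|U]=0$, Step 2 gives
\begin{equation}\label{eq:fourier}
|\widehat\eta(\xi)|\,|h(\xi)|=\Big|\E\big[e^{i\xi\cdot U}(e^{i\xi\cdot D}-1-i\xi\cdot D)\big]\Big|\le\frac12\,\xi\cdot\Sigma\xi .
\end{equation}
As $|\widehat\eta|\ge\frac12$ near $0$, this proves \eqref{eq:criterion}.\qed

\subsection{Sufficiency in Theorem \ref{thm:cone}, and proof of Proposition \ref{prop:noise}}\label{subsect:sufficiency}

Assume that $b\in C$, and that \eqref{eq:criterion} holds for $\xi\in V^\perp$ with $|\xi|<r$. By homogeneity, $\Sigma_0=P_{V^\perp}\Sigma P_{V^\perp}$ is nonnegative. It is positive definite on its range $W\subset V^\perp$. Let $N:=V^\perp\cap W^\perp$, so that $\R^d$ is the orthogonal sum $V\oplus W\oplus N$. We write accordingly $x=x_V+x_W+x_N$.

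\step{1} We make the criterion global. Let $\rho$ be given by Lemma \ref{lem:band}, and set $\sigma:=(\nu-\mu)*\rho$. Then $\widehat\sigma=h\widehat\rho$, and $|\widehat\sigma(\xi)|\le\xi\cdot\Sigma_0\xi$ for \emph{all} $\xi\in V^\perp$. In particular,
\[
|\widehat\sigma(n+tw)|\le t^2\,w\cdot\Sigma_0w\qquad\mbox{for all }n\in N,\ w\in W,\ t\in\R .
\]
So $\widehat\sigma$ and its derivatives in the directions of $W$ vanish on $N$. This says that the images of the finite measures $\sigma$ and $x_W\sigma$ under $P_N$ have zero Fourier transform. Hence, for every bounded Borel function $g$ on $N$,
\begin{equation}\label{eq:slices}
\int g(x_N)\,\sigma(dx)=0\qquad\mbox{and}\qquad\int g(x_N)\,x_W\,\sigma(dx)=0 .
\end{equation}

\step{2} We represent $\sigma$ in divergence form. Let $f$ be a $C^2$ function, bounded together with its first two derivatives. Taylor's formula, applied first along $V$ and then along $W$, gives
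\begin{align*}
f(x)={}&f(x_N)+\nabla f(x_N)\cdot x_W+\int_0^1(1-t)\,D^2f(x_N+tx_W):(x_W\otimes x_W)\,dt\\
&+\int_0^1\nabla f(x_N+x_W+tx_V)\cdot x_V\,dt .
\end{align*}
The first two terms have zero $\sigma$-integral by \eqref{eq:slices}. Therefore
\begin{equation}\label{eq:representation}
\sigma[f]=\int\nabla f\cdot dJ+\frac12\int D^2f:dK,
\end{equation}
where the $V$-valued measure $J$ and the $\Sb(W)$-valued measure $K$ are defined by
\begin{align*}
J[g]&:=\int\!\!\int_0^1g(x_N+x_W+tx_V)\,x_V\,dt\,\sigma(dx),\\
K[g]&:=\int\!\!\int_0^12(1-t)\,g(x_N+tx_W)\,x_W\otimes x_W\,dt\,\sigma(dx).
\end{align*}
The points at which $g$ is evaluated have norm at most $|x|$. So $|J|$ and $|K|$ are finite, and they have a finite moment of order $p-2$ if $\mu,\nu\in\Pc_p$.

The means of $\nu*\rho$ and $\mu*\rho$ differ by $b\in V$, and their covariances differ by $\Sigma$. Thus
\[
J(\R^d)=b,\qquad K(\R^d)=P_W\Sigma P_W=\Sigma_0 .
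\]
By Lemma \ref{lem:face} (i), the point $(b,\Sigma_0)$ is interior to the cone $C_b\times\Sb_+(W)$ in the space $V\times\Sb(W)$.

\step{3} We make the representation nonnegative. Let $\eps'\in(0,\frac12)$ be such that the closed ball of radius $\eps'$ around $(b,\Sigma_0)$ in $V\times\Sb(W)$ is contained in this cone. We apply Lemma \ref{lem:flatten} to the measure $(J,K,\mu*\rho,\nu*\rho)$, with the maximum norm on product spaces. This provides a density $\theta$, and we set
\[
\eta:=\rho*\theta,\qquad M:=J*\theta,\qquad A:=K*\theta,\qquad p_0:=\mu*\eta,\qquad p_1:=\nu*\eta .
\]
Then $(M,A)/\theta$ stays within distance $\eps'$ of $(b,\Sigma_0)$, so that $M\in C_b$ and $A\in\Sb_+(W)$ everywhere. Moreover, $p_0/\theta$ and $p_1/\theta$ take their values in $[1-\eps',1+\eps']$. For $f\in C_c^\infty(\R^d)$, we apply \eqref{eq:representation} to the function $\int f(\cdot+z)\theta(z)dz$, and we get
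\[
p_1[f]-p_0[f]=\int\Big(M\cdot\nabla f+\frac12A:D^2f\Big)dx .
\]
By Lemma \ref{lem:coupling}, $\eta\in\Nc_C(\mu,\nu)$. This completes the proof of Theorem \ref{thm:cone}.

The moment statement of Lemma \ref{lem:flatten} gives Proposition \ref{prop:noise} (i). The coefficients $(M,A)/p_t$ of the process are within distance $2\eps'(1+|(b,\Sigma_0)|)$ of $(b,\Sigma_0)$, which gives (ii).

\step{4} It remains to prove Proposition \ref{prop:noise} (iii). We take $C=\{0\}$, so that $V=N=\{0\}$. Then \eqref{eq:slices} already holds for $\sigma:=\nu-\mu$, and we apply Step 2 to this measure. We have $J=0$ and $K(\R^d)=\Sigma$. Moreover, $|K|$ is supported in $\{|x|\le R\}$ and has mass at most $2R^2$. Hence
\[
\big|K*\theta_s-\Sigma\,\theta_s\big|\le2R^2(e^{R/s}-1)\,\theta_s .
\]
Let $y:=\lambda/(2R^2)$. As $\lambda I\le\Cov(\nu)\le R^2I$, we have $y\le\frac12$. For $s\ge3R^3/\lambda$, it follows that $R/s\le\frac23y\le\log(1+y)$. The last display is then at most $\lambda\theta_s$, and therefore $K*\theta_s\ge0$. Since $\mu*\theta_s$ and $\nu*\theta_s$ are at least $e^{-R/s}\theta_s$, Lemma \ref{lem:coupling} applies with $M=0$ and $A=K*\theta_s$.\qed

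\subsection{The convex order}\label{subsect:cx}

\no{\bf Proof of Theorem \ref{thm:cx}}\quad Condition (ii) implies $\nabla h(0)=0$, that is $b=0$. So the equivalence of (i) and (ii) is Theorem \ref{thm:cone} with $C=\{0\}$.

Assume (ii). Then $\Sigma\ge0$. For small $n\in\ker\Sigma$ and small $y\in\R^d$, we have $|h(n+y)|\le y\cdot\Sigma y$. Hence $h(n)=0$ and $\nabla h(n)=0$, which is (iii).

Conversely, assume (iii). If $\Sigma=0$, then $h=0$ near $0$, and (ii) holds. Otherwise, let $\lambda$ be the smallest positive eigenvalue of $\Sigma$. On a small ball around $0$, we have $|D^2h+\Sigma|\le\lambda$. For $\xi$ in a possibly smaller ball, write $\xi=n+w$ with $n\in\ker\Sigma$ and $w\perp\ker\Sigma$. Taylor's formula at $n$ gives
\[
|h(\xi)|\le\frac12\big(w\cdot\Sigma w+\lambda|w|^2\big)\le w\cdot\Sigma w=\xi\cdot\Sigma\xi ,
\]
which is (ii).\qed

\medskip
\no{\bf Proof of Corollary \ref{cor:projections}}\quad Fix $v\in\R^d$. By Strassen's theorem, $\delta_0$ is a noise for the laws of $v\cdot X$ and $v\cdot Y$. Inequality \eqref{eq:fourier} for this pair, at frequency $1$, reads $|h(v)|\le\frac12v\cdot\Sigma v$. So Theorem \ref{thm:cx} (ii) holds.\qed

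\subsection{Differential orders}\label{subsect:diff}

We begin by representing the order with a measure. Let $B:=\{L\in\Lc:|L|=1\}$, which is compact.

\begin{Lemma}\label{lem:riesz}
Under Assumption \ref{ass:growth}, let $\alpha,\beta\in\Pc_\infty$ with $\alpha\le_\Lc\beta$. There is a finite nonnegative measure $\Lambda$ on $B\times\R^d$, with finite moments of all orders, such that
\[
(\beta-\alpha)[f]=\int Lf(x)\,\Lambda(dL,dx)\qquad\mbox{for all }f\in\Tc .
\]
\end{Lemma}

\begin{proof}
If $\Lc=\{0\}$, then $\alpha=\beta$ and there is nothing to prove. Otherwise, let $\Gc$ be the vector lattice of continuous functions on $B\times\R^d$ with at most polynomial growth. Define $T:\Tc\to\Gc$ by $Tf(L,x):=Lf(x)$. If $Tf\ge0$, then $(\beta-\alpha)[f]\ge0$. So $\ell(Tf):=(\beta-\alpha)[f]$ is a well defined positive linear functional on $T(\Tc)$.

By Assumption \ref{ass:growth}, every element of $\Gc$ is dominated by an element of $T(\Tc)$. A positive linear functional on such a majorizing subspace extends to a positive linear functional on the whole lattice, by the theorem of Kantorovich, see \cite[Chapter 1]{AB}. We still denote the extension by $\ell$. By the Riesz theorem, its restriction to compactly supported functions is given by a Radon measure $\Lambda$.

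Let $\chi_R$ be continuous compactly supported functions of $x$, increasing to $1$ as $R\to\infty$, with $0\le\chi_R\le1$ and $\chi_R=1$ on $\{|x|\le R\}$. For nonnegative $g\in\Gc$, we have
\[
0\le\ell(g)-\Lambda[g\chi_R]=\ell\big(g(1-\chi_R)\big)\le R^{-2}\,\ell\big(|x|^2g\big).
\]
By monotone convergence, $\Lambda[g]=\ell(g)<\infty$. The lemma follows.
\end{proof}

\no{\bf Proof of Theorem \ref{thm:diff}}

\step{1} We prove necessity. Let $\eta\in\Nc^\Lc(\mu,\nu)$, and let $\Lambda$ be given by Lemma \ref{lem:riesz} for $\mu*\eta$ and $\nu*\eta$. For a polynomial $p$, set $Sp:=\int p(\cdot+z)\eta(dz)$. Then
\begin{equation}\label{eq:moments}
(\nu-\mu)[Sp]=\int Lp(x)\,\Lambda(dL,dx).
\end{equation}
The operator $S-{\rm Id}$ lowers degrees, and it commutes with every operator with constant coefficients. Therefore $S$ is a bijection of the space of polynomials of degree less than $m$. For the same reason, it is a bijection of the space of polynomials annihilated by any given subset of $H_m$.

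By \eqref{eq:moments}, $\nu-\mu$ vanishes on the polynomials of degree less than $m$. If $p$ is homogeneous of degree $m$, we deduce that $(\nu-\mu)[Sp]=(\nu-\mu)[p]=L_{\mu,\nu}\,p$. As each $Lp$ is constant, \eqref{eq:moments} yields
\[
L_{\mu,\nu}=\int L\,\Lambda(dL,dx)\in\Lc .
\]
This is (i). Let $F$ be the smallest face of $\Lc$ containing $L_{\mu,\nu}$. By Lemma \ref{lem:face} (ii), $L\in F$ for $\Lambda$-almost every $(L,x)$. So \eqref{eq:moments} vanishes when $p$ is annihilated by $F$. Since $S$ is a bijection of the space of these polynomials, (ii) follows.

\step{2} We turn to sufficiency, and assume (i) and (ii). Let $F$ be as above, and let $L_1,\dots,L_r$ be a basis of $\spn F$. In this step we divide the Laplace transform of $\nu-\mu$ by their symbols. As $\mu,\nu\in\Pc_{\exp}$, the function $G(z):=(\nu-\mu)[e^{z\cdot x}]$ is, near $0$, the sum of a convergent power series. Its homogeneous part of degree $n$ is
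\[
G_n(z)=\sum_{|j|=n}\frac{(\nu-\mu)[x^j]}{j!}\,z^j .
\]
In particular $G_m=L_{\mu,\nu}$.

On the homogeneous polynomials of degree $n$, the formula $\langle a,p\rangle:=a(\partial)p$ defines a scalar product, and $\langle G_n,p\rangle=(\nu-\mu)[p]$. Let $I_n$ be the part of degree $n$ of the ideal generated by $L_1,\dots,L_r$. A polynomial $p$ is orthogonal to $I_n$ if and only if $a(\partial)L_lp=0$ for all $l$ and all homogeneous $a$ of degree $n-m$, that is, if and only if $L_lp=0$ for all $l$. This equivalence is trivially true for $n<m$. Thus (ii) says that $G_n\in I_n$ for all $n$.

Let $\mathcal O$ be the ring of real convergent power series, $\mathfrak m$ its maximal ideal, and $I\subset\mathcal O$ the ideal generated by $L_1,\dots,L_r$. We have shown that $G\in I+\mathfrak m^n$ for all $n$. The local ring $\mathcal O$ is Noetherian, so that $\cap_n(I+\mathfrak m^n)=I$ by Krull's intersection theorem, see \cite{GR}. Hence
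\begin{equation}\label{eq:division}
G=\sum_{l=1}^ra_lL_l\quad\mbox{with }a_l\in\mathcal O,\qquad\mbox{and}\qquad L_{\mu,\nu}=\sum_{l=1}^ra_l(0)L_l ,
\end{equation}
the second identity being the part of degree $m$ of the first one.

\step{3} We deduce a representation in $\spn F$. Let $r_0>0$ be such that all the series in \eqref{eq:division} converge on the complex ball of radius $r_0$. Let $\rho$ be given by Lemma \ref{lem:band} for this radius. Define Schwartz functions $K_l$ by
\[
\widehat K_l(\xi):=a_l(i\xi)\,\widehat\rho(\xi).
\]
They are real, since $\widehat K_l(-\xi)$ is the conjugate of $\widehat K_l(\xi)$. By \eqref{eq:division}, the functions $(\nu-\mu)*\rho$ and $(-1)^m\sum_lL_lK_l$ have the same Fourier transform, and so they coincide. Integrating by parts, we obtain
\begin{equation}\label{eq:repdiff}
\big((\nu-\mu)*\rho\big)[f]=\sum_{l=1}^r\int K_l(x)\,L_lf(x)\,dx\qquad\mbox{for all }f\in\Tc .
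\end{equation}

\step{4} The measure with density $K(x):=\sum_lK_l(x)L_l$ takes its values in $\spn F$, and its total variation has finite moments of all orders. By \eqref{eq:division}, its total mass is $L_{\mu,\nu}$, which is interior to $F$ in $\spn F$ by Lemma \ref{lem:face} (i). Lemma \ref{lem:flatten} then provides $\theta\in\Pc_\infty$ such that the operator $A_x:=K*\theta(x)$ belongs to $F$ for all $x$.

Let $\eta:=\rho*\theta\in\Pc_\infty$, and let $f\in\Tc$ satisfy $Lf\ge0$ for all $L\in\Lc$. The function $\int f(\cdot+z)\theta(z)dz$ belongs to $\Tc$. Applying \eqref{eq:repdiff} to it, we get
\[
(\nu*\eta)[f]-(\mu*\eta)[f]=\int(A_xf)(x)\,dx\ge0 .
\]
Hence $\eta\in\Nc^\Lc(\mu,\nu)$.\qed

\section{Verification of Assumption \ref{ass:growth}}\label{sect:assumption}

\no{\bf Proof of Proposition \ref{prop:growth}}\quad It is enough to obtain the inequality of Assumption \ref{ass:growth} up to a positive constant factor.

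(i) The function $q(x):=(1+|x|^2)^{N+1}$ satisfies $D^2q\ge2(1+|x|^2)^NI$. For $B\ge0$, we deduce that $B:D^2q\ge2\,{\rm tr}(B)(1+|x|^2)^N$, and the trace dominates a multiple of the norm on nonnegative matrices.

(ii) By compactness of $\{L\in\Lc:|L|=1\}$, there are $c>0$ and a basis $v_1,\dots,v_d$ of $\R^d$, made of vectors close to $v$, such that $L(v_i)\ge c|L|$ for all $L\in\Lc$ and all $i$. Let
\[
q(x):=(v_1\cdot x)^m+\sum_{i=1}^d(v_i\cdot x)^{m+2N}.
\]
Then
\[
Lq(x)=m!\,L(v_1)+\frac{(m+2N)!}{(2N)!}\sum_{i=1}^dL(v_i)(v_i\cdot x)^{2N}\ge c\,|L|\Big(1+\sum_{i=1}^d(v_i\cdot x)^{2N}\Big).
\]
As the $v_i$ form a basis, the last parenthesis dominates a positive multiple of $(1+|x|^2)^N$.\qed

\begin{thebibliography}{99}

\bibitem{AB} C.~D. Aliprantis and O.~Burkinshaw. \emph{Positive Operators}. Springer, 2006.

\bibitem{AN} G.~Aubrun and I.~Nechita. Stochastic domination for iterated convolutions and catalytic majorization. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:611--625, 2009.

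\bibitem{BB} K.~Bo\l botowski and G.~Bouchitt\'e. Kantorovich--Rubinstein duality theory for the Hessian. Preprint, 2024.

\bibitem{CHW} B.~C\^ot\'e, L.~Hu, and R.~Wang. Martingale representations without finite or well-defined mean. arXiv:2611.10878, 2026.

\bibitem{Dacorogna} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}. Second edition, Springer, 2008.

\bibitem{EH} J.~Elton and T.~P. Hill. Fusions of a probability distribution. \emph{Ann. Probab.}, 20:421--454, 1992.

\bibitem{Figalli} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.}, 254:109--153, 2008.

\bibitem{Fritz} T.~Fritz. The asymptotic comparison of random walks on topological abelian groups. arXiv:2004.13655.

\bibitem{GR} H.~Grauert and R.~Remmert. \emph{Analytische Stellenalgebren}. Springer, 1971.

\bibitem{Gueant} O.~Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404, 2026.

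\bibitem{HT} M.~Huesmann and D.~Trevisan. A Benamou--Brenier formulation of martingale optimal transport. \emph{Bernoulli}, 25:2729--2757, 2019.

\bibitem{KM} G.~Koshevoy and K.~Mosler. Lift zonoids, random convex hulls and the variability of random vectors. \emph{Bernoulli}, 4:377--399, 1998.

\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack, and O.~Tamuz. Background risk and small-stakes risk aversion. \emph{American Economic Review: Insights}, 6, 2024.

\bibitem{MS} A.~M\"uller and D.~Stoyan. \emph{Comparison Methods for Stochastic Models and Risks}. Wiley, 2002.

\bibitem{PST} L.~Pomatto, P.~Strack, and O.~Tamuz. Stochastic dominance under independent noise. \emph{J. Polit. Econ.}, 128:1877--1900, 2020.

\bibitem{RS} M.~Rothschild and J.~E. Stiglitz. Increasing risk: I. A definition. \emph{J. Econ. Theory}, 2:225--243, 1970.

\bibitem{RSz} I.~Z. Ruzsa and G.~J. Sz\'ekely. Convolution quotients of nonnegative functions. \emph{Monatsh. Math.}, 95:235--239, 1983.

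\bibitem{Strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Sverak} V.~\v Sver\'ak. Rank-one convexity does not imply quasiconvexity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 120:185--189, 1992.

\end{thebibliography}

\end{document}
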